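\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Givental stabilisers of TFTs via forgetful maps]{Givental stabilisers of Topological Field Theories\\ via forgetful maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dotsenko, Shadrin and Vallette which describes the Givental stabilisers of Topological Field Theories, in genus $0$ and in genera $0$ and $1$, in terms of differential operators. Once the infinitesimal Givental action is expanded in Koszul brackets, every coefficient is a pull-back under a forgetful map, and the theorem follows by counting dimensions. No structure theorem for the cohomology of moduli spaces is used; in particular, the Gorenstein property in genus $1$ is no longer needed.
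\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A Cohomological Field Theory (CohFT), in the sense of Kontsevich and Manin~\cite{KM}, is a family of multilinear operations on a vector space $V$ which take values in the cohomology of the moduli spaces $\Mbar_{g,n}$ and respect the gluing of curves. The simplest CohFTs only involve classes of degree $0$, and are called Topological Field Theories (TFTs). In genus $0$, a TFT is a commutative algebra; in genera $0$ and $1$, it is a commutative algebra with a trace. Givental~\cite{Giv} discovered a large group of symmetries of such theories, whose action on cohomology classes was described by Kazarian (see~\cite{Sha}) and Teleman~\cite{Tel}.

\smallskip

In \cite{Sha}, Shadrin used this action to reinterpret the construction of a CohFT from a differential graded Batalin--Vilkovisky algebra. Dotsenko, Shadrin and Vallette \cite{DSV} then computed the whole infinitesimal stabiliser of a TFT. They proved that a series $\sum_{l\ge1}D_lz^{l-1}$ of endomorphisms of $V$ preserves a TFT in genus $0$ exactly when each $D_l$ is a differential operator of order at most $l$, and that genus $1$ imposes one more trace identity on each $D_l$ with $l\ge2$. Their proof pairs the deformed classes with all monomials in $\psi$-classes, and controls the resulting numbers, separately in each genus, by the topological recursion relations. To return from numbers to classes in genus $1$, it invokes Petersen's theorem~\cite{Pet} that the tautological ring of $\Mbar_{1,n}$ is Gorenstein.

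The genus $0$ statement has a shorter explanation, provided one knows that the operad $\{H_\bullet(\Mbar_{0,n+1})\}$ is generated by the fundamental classes and that the Givental formula deforms morphisms of operads: it is then enough to evaluate the deformation on the generators. This algebraic framework is developed in~\cite{KMS,DST,DHSS}. The closest to the present paper is the work of Dotsenko, Hoefel, Shadrin and Solomadin, who rewrite the genus $0$ action using the combinatorics of Boolean lattices and generalise the genus $0$ statement \cite[Proposition~6.6]{DHSS}. These treatments do not cover genus $1$, where we know of no proof other than the original one.

\smallskip

Here, we treat both genera with a single computation, made directly on cohomology classes. The deformation of a TFT by $Dz^{l-1}$ is a sum over subsets $I$ of the set of inputs, in which the operator $D$ is applied to the product of the inputs from $I$, with a certain class $\delta_I$ as a coefficient. These classes satisfy
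\[
\pi^*\delta_I=\delta_I+\delta_{I\sqcup\{x\}},
\]
where $\pi$ forgets the point $x$. If we expand the deformation in the Koszul brackets of $D$, the bracket of the inputs from $K$ acquires the coefficient $\sum_{I\supset K}\delta_I$, which is therefore a pull-back from the moduli space where only these inputs are kept. For small $K$, the coefficient vanishes for dimension reasons. For large $K$, the vanishing of the bracket, or of its trace, is the condition in the theorem.

The only geometry involved is the comparison of $\psi$-classes under a forgetful map, base change along that map, and three standard integrals. We need no recursion for correlators, no generators of homology, and no duality in tautological rings. We do not even use the fact that the Givental formula produces a CohFT.

Two ingredients are borrowed. The cancellation behind the formula for $\pi^*\delta_I$ is the one which makes the Givental action compatible with the unit axiom, see Pandharipande, Pixton and Zvonkine \cite[Section~2]{PPZ}, and also Lee~\cite{Lee}. The trace identities of Lemma~\ref{lem:trace}, and their proofs, come from \cite[Section~2]{DSV}. Both are proved in full below. Our contribution is to combine that cancellation with the expansion in Koszul brackets. This gives closed formulae for the deformation by an arbitrary operator (Proposition~\ref{prop:main}). The genus $0$ formula is in the spirit of~\cite{DHSS}, and we claim no priority for it; we have not found the genus $1$ formula in the literature.

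\smallskip

Section~\ref{sec:rec} fixes the notation and recalls the Givental action, and Section~\ref{sec:diff} collects what we need about differential operators. The closed formulae are proved in Section~\ref{sec:forget}. The two theorems of \cite{DSV} are read off from them in Sections~\ref{sec:g0} and~\ref{sec:g1}.

\subsection*{Conventions.} We work with graded vector spaces over $\mathbb{C}$, of any dimension. Commutative algebras are associative and graded commutative, and need not have a unit. As in \cite{DSV}, formulae are displayed for even elements, and the Koszul rule supplies the signs in general. Given elements $f_i$ of an algebra, we put $f_I:=\prod_{i\in I}f_i$; a factor $f_\varnothing$ is to be omitted. The operator of multiplication by $f$ is denoted by $L_f$. Moduli spaces are regarded as stacks, and negative powers of $\psi$-classes are zero.

\section{Recollections}\label{sec:rec}

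\subsection{Moduli spaces and $\psi$-classes}

For a finite set $S$, we put
\[
X^0_S:=\Mbar_{0,S\sqcup\{0\}}\quad(|S|\ge2),\qquad X^1_S:=\Mbar_{1,S}\quad(|S|\ge1).
\]
These spaces have dimensions $|S|-2$ and $|S|$ respectively. We write $X_S$ in statements which apply to both genera. When $K\subset S$ and $X_K$ is defined, the map $\pi_K\colon X_S\to X_K$ forgets the points of $S\setminus K$. Gluing a point $a$ to a point $b$ gives the maps
\[
\rho_I\colon\Mbar_{0,I\sqcup\{a\}}\times X_{(S\setminus I)\sqcup\{b\}}\to X_S,\qquad
\sigma\colon\Mbar_{0,S\sqcup\{a,b\}}\to X^1_S,
\]
where $I\subset S$, $|I|\ge2$, and, in genus $0$, $I\ne S$.

The class $\psi_p$ is the first Chern class of the cotangent line at the marked point $p$. The following facts are classical, see \cite{Knu,Wit,Get}. First,
\begin{equation}\label{eq:integrals}
\int_{X^0_S}\psi_0^{|S|-2}=1,\qquad \int_{\Mbar_{1,1}}\psi_1=\frac1{24},\qquad \int_{\Mbar_{1,1}}\sigma_*1=1.
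\end{equation}
Second, the map $\pi$ which forgets one point $x$ is the universal curve. It is flat, the marked points define pairwise disjoint sections $s_p$ of it, and we have $\psi_p=\pi^*\psi_p+s_{p*}1$ and $s_p^*\psi_p=0$. By the projection formula, it follows that
\begin{equation}\label{eq:comparison}
\begin{aligned}
\pi^*\psi_p^i&=\psi_p^i-s_{p*}\psi_p^{i-1},\\
\pi^*(\psi_p^i\psi_q^j)&=\psi_p^i\psi_q^j-s_{p*}(\psi_p^{i-1}\psi_q^j)-s_{q*}(\psi_p^i\psi_q^{j-1})\qquad(p\ne q).
\end{aligned}
\end{equation}
The same formulae hold for the universal curve over a product of two moduli spaces. That curve is the disjoint union of the two products obtained by adding $x$ to one of the factors.

\subsection{Topological Field Theories}

We use the setting of \cite{DSV}, in which CohFTs are algebras over an operad in genus $0$, and over a wheeled operad in genera $0$ and $1$. For TFTs, this amounts to the following.

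\begin{definition}[TFT]
A \emph{TFT in genus $0$} is a commutative algebra $V$. Its classes, evaluated on elements $f=(f_i)_{i\in S}$ of $V$, are
\[
\alpha_S(f)=f_S\in H^0(X^0_S)\otimes V.
\]
A \emph{TFT in genera $0$ and $1$} is a commutative algebra $V$ with a \emph{trace}, that is, a linear form $\tr$ on $\End(V)$ which is zero on commutators. We put $t(v):=\tr(L_v)$. The classes of such a TFT are the classes $\alpha_S$ and
\[
\beta_S(f)=t(f_S)\in H^0(X^1_S).
\]
\end{definition}

\subsection{The infinitesimal Givental action}

Fix $l\ge1$, and put $k:=l-1$ and
\[
P_k:=\sum_{i+j=k-1}(-1)^{i+1}\psi_a^i\psi_b^j,
\]
where $i,j\ge0$, so that $P_0=P_{-1}=0$. For $\varnothing\ne I\subset S$, we define a class $\delta_I^S\in H^{2k}(X_S)$ by
\[
\delta_I^S:=
\begin{cases}
\psi_m^{k}&\text{if }I=\{m\},\\
(-1)^{k+1}\psi_0^{k}&\text{if }I=S\text{ and the genus is }0,\\
\rho_{I*}P_k&\text{otherwise.}
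\end{cases}
\]
In genus $1$, we also put $\varepsilon^S:=\frac12\sigma_*P_k\in H^{2k}(X^1_S)$. With this notation, the formulae for the Givental action \cite[Section~1.5]{DSV}, applied to a TFT, read term by term as follows.

\begin{definition}[Givental action on a TFT]
For $D\in\End(V)$, the element $Dz^{l-1}$ sends the classes $\alpha_S$ and $\beta_S$ to
\begin{align}
\alpha'_S(f)&=\sum_{\varnothing\ne I\subset S}\delta_I^S\,D(f_I)f_{S\setminus I},\label{eq:action0}\\
\beta'_S(f)&=\sum_{\varnothing\ne I\subset S}\delta_I^S\,t\bigl(D(f_I)f_{S\setminus I}\bigr)+\varepsilon^S\tr(DL_{f_S}).\label{eq:action1}
\end{align}
A series $\mathbf{D}=\sum_{l\ge1}D_lz^{l-1}\in\End(V)[[z]]$ acts by the sum of the actions of its terms. It \emph{preserves} the TFT if it sends all the classes of the TFT to zero.
\end{definition}

The contribution of $D_lz^{l-1}$ lies in cohomological degree $2l-2$. Hence $\mathbf{D}$ preserves a TFT if and only if each of its terms does, and from now on we consider one term $Dz^{l-1}$ at a time.

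\section{Differential operators}\label{sec:diff}

\begin{definition}[Koszul brackets \cite{Kos}]
Let $D$ be an endomorphism of a commutative algebra $V$. The \emph{Koszul bracket} of a non-empty family $(f_i)_{i\in K}$ is
\[
B_K:=\sum_{\varnothing\ne I\subset K}(-1)^{|K|-|I|}D(f_I)f_{K\setminus I}.
\]
For $K=\{1,\ldots,r\}$, we also denote it by $\langle f_1,\ldots,f_r\rangle$. We say that $D$ is a \emph{differential operator of order at most $l$} if its bracket with $l+1$ arguments is identically zero.
\end{definition}

The brackets are symmetric in their arguments, and inclusion--exclusion gives
\begin{equation}\label{eq:inversion}
D(f_I)=\sum_{\varnothing\ne K\subset I}B_K\,f_{I\setminus K}.
\end{equation}
Sorting the terms of a bracket according to which of the last two arguments occur inside $D$, we get the usual recursion
\begin{equation}\label{eq:recursion}
\langle\ldots,v,w\rangle=\langle\ldots,vw\rangle-\langle\ldots,v\rangle w-v\langle\ldots,w\rangle.
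\end{equation}
In particular, if $D$ has order at most $l$, then $B_K=0$ whenever $|K|>l$.

\begin{definition}[Trace conditions \cite{DSV}]
Suppose that $V$ has a trace. An operator $D$ of order at most $2$ satisfies the \emph{Getzler relation} if $\tr(DL_v)=\frac1{12}t(D(v))$ for all $v\in V$. An operator $D$ of order at most $l$, where $l\ge3$, is \emph{strongly compatible with the trace} if $t(\langle f_1,\ldots,f_{l-1}\rangle)=0$ for all $f_1,\ldots,f_{l-1}\in V$.
\end{definition}

\begin{lemma}\label{lem:trace}
Let $D$ have order at most $l$, and let $K\subset S$. Then $t(B_Kf_{S\setminus K})=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $|K|\ge l$;
\item[(b)] $|K|=l-1\ge2$, and $D$ is strongly compatible with the trace.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $|K|=l$. By \eqref{eq:recursion}, the operator $A=\langle f_1,\ldots,f_{l-1},-\rangle$ is a derivation. Therefore both $L_{A(v)}=[A,L_v]$ and $L_{wA(v)}=[L_wA,L_v]$ are commutators, and have zero trace.

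(b) For $K=S$, this is the hypothesis. Otherwise, we have to show that the form
\[
\theta(u,v,w):=t(\langle f_1,\ldots,f_{l-3},u,v\rangle w)
\]
is zero. It is symmetric in $u,v$. Apply $t$ to the recursion \eqref{eq:recursion} for $\langle f_1,\ldots,f_{l-3},u,v,w\rangle$. The left-hand side vanishes by (a), and the first term on the right vanishes by hypothesis, so $\theta$ is antisymmetric in $v,w$. The transpositions of $u,v$ and of $v,w$ are conjugate in the symmetric group, so these two symmetries force $\theta=0$.
\end{proof}

\section{Forgetting marked points}\label{sec:forget}

The next lemma contains all the geometry of the proof.

\begin{lemma}\label{lem:pullback}
Let $S'=S\sqcup\{x\}$, and let $\pi\colon X_{S'}\to X_S$ forget $x$. Then
\[
\pi^*\delta_I^S=\delta_I^{S'}+\delta_{I\sqcup\{x\}}^{S'}\qquad\text{and, in genus $1$,}\qquad\pi^*\varepsilon^S=\varepsilon^{S'}.
\]
\end{lemma}

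\begin{proof}
Suppose that $I=\{m\}$. The map $\rho_{\{m,x\}}$ is the section $s_m$, with $\psi_a=0$ and $\psi_b=\psi_m$, so $\delta^{S'}_{\{m,x\}}=-s_{m*}\psi_m^{k-1}$. Similarly, suppose that $I=S$ in genus $0$. The map $\rho_S$ to $X^0_{S'}$ is the section $s_0$, with $\psi_a=\psi_0$ and $\psi_b=0$, so $\delta_S^{S'}=(-1)^ks_{0*}\psi_0^{k-1}$. In both cases, the claim is the first line of~\eqref{eq:comparison}.

It remains to compute $\pi^*\gamma_*P_k$, where $\gamma\colon Y\to X_S$ is $\rho_I$ or $\sigma$. Let $\varpi\colon Y'\to Y$ be the universal curve, and let $\gamma'\colon Y'\to X_{S'}$ be the map which glues $a$ to $b$. If $\gamma=\sigma$, then $\gamma'$ is the map $\sigma$ for $S'$. If $\gamma=\rho_I$, then $\gamma'$ is $\rho_I$ on one component of $Y'$, and $\rho_{I\sqcup\{x\}}$ on the other. So both claims say that $\pi^*\gamma_*P_k=\gamma'_*P_k$.

The fibre product $Y\times_{X_S}X_{S'}$ is the family of curves obtained from $Y'$ by identifying the sections $s_a$ and $s_b$. In particular, $\gamma's_a=\gamma's_b$. Moreover, the map from $Y'$ to the fibre product is finite and birational, so it preserves the fundamental class. As $\pi$ is flat, base change and the projection formula (in rational Chow groups~\cite{Vis}, hence in cohomology) give $\pi^*\gamma_*P_k=\gamma'_*\varpi^*P_k$. Finally, the second line of \eqref{eq:comparison} gives
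\[
\varpi^*P_k=P_k+s_{a*}P_{k-1}-s_{b*}P_{k-1},
\]
and the last two terms cancel after applying $\gamma'_*$.
\end{proof}

\begin{proposition}\label{prop:main}
For every $D\in\End(V)$ and every $l\ge1$, the action of $Dz^{l-1}$ is given by
\begin{align}
\alpha'_S(f)&=(-1)^l\sum_{\substack{K\subset S\\ |K|\ge l+1}}\pi_K^*(\psi_0^{l-1})\,B_Kf_{S\setminus K},\label{eq:closed0}\\
\beta'_S(f)&=\sum_{\substack{\varnothing\ne K\subset S\\ |K|\ge l-1}}\pi_K^*(\delta_K^K)\,t(B_Kf_{S\setminus K})+\varepsilon^S\tr(DL_{f_S}).\label{eq:closed1}
\end{align}
Moreover, $\varepsilon^S=0$ unless $l=2$.
\end{proposition}

\begin{proof}
Substitute \eqref{eq:inversion} into \eqref{eq:action0} and \eqref{eq:action1}. The coefficient of $B_Kf_{S\setminus K}$, respectively of $t(B_Kf_{S\setminus K})$, is
\[
c_K^S:=\sum_{K\subset I\subset S}\delta_I^S.
\]
By Lemma~\ref{lem:pullback}, we have $\pi^*c_K^S=c_K^{S'}$. Hence $c_K^S=\pi_T^*c_K^T$ whenever $K\subset T\subset S$ and $X_T$ is defined.

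If $X_K$ is defined, we take $T=K$ and get $c_K^S=\pi_K^*\delta_K^K$. The class $\delta_K^K$ is zero if $\dim X_K<l-1$, that is, if $|K|<l+1$ in genus $0$, or $|K|<l-1$ in genus $1$. In genus $0$, it equals $(-1)^l\psi_0^{l-1}$.

The only other case is $K=\{m\}$ in genus $0$. We then take $|T|=2$, so that $X_T^0$ is a point. The class $c_K^T=\psi_m^k+(-1)^{k+1}\psi_0^k$ is zero both for $k>0$ and for $k=0$.

Lastly, Lemma~\ref{lem:pullback} shows that $\varepsilon^S=\pi_{\{m\}}^*\varepsilon^{\{m\}}$ for any $m\in S$. The class $\varepsilon^{\{m\}}$ is the push-forward of $\frac12P_k$ from the point $\Mbar_{0,3}$, where $P_k=0$ unless $k=1$.
\end{proof}

\section{Stabilisers in genus 0}\label{sec:g0}

\begin{definition}[Commutative $\BV_\infty$-algebra \cite{Kra}]
A \emph{chain multicomplex} is a graded vector space with operators $D_l$ of degree $2l-3$, $l\ge1$, such that $\sum_{i+j=n}D_iD_j=0$ for all $n$. A \emph{commutative $\BV_\infty$-algebra} is a commutative algebra with a structure of a chain multicomplex in which every $D_l$ has order at most $l$.
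\end{definition}

\begin{theorem}[{\cite[Theorem~1]{DSV}}]\label{thm:g0}
A series $\mathbf{D}=\sum_{l\ge1}D_lz^{l-1}\in\End(V)[[z]]$ preserves a TFT in genus $0$ on $V$ if and only if, for every $l$, the operator $D_l$ is a differential operator of order at most $l$.
\end{theorem}

\begin{corollary}
The series formed by the structure maps of a chain multicomplex $V$ preserves a TFT in genus $0$ on $V$ if and only if these maps make $V$ a commutative $\BV_\infty$-algebra.
\end{corollary}

\begin{proof}
The corollary is a special case of the theorem. For the theorem, let $D=D_l$. If $D$ has order at most $l$, then every bracket in \eqref{eq:closed0} vanishes. Conversely, for $|S|=l+1$, Formulae \eqref{eq:closed0} and \eqref{eq:integrals} give
\[
\int_{X^0_S}\alpha'_S(f)=(-1)^lB_S,
\]
so $\alpha'_S=0$ implies that $D$ has order at most $l$.
\end{proof}

\section{Stabilisers in genera 0 and 1}\label{sec:g1}

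\begin{definition}[Wheeled commutative $\BV_\infty$-algebra \cite{DSV}]
A \emph{wheeled commutative $\BV_\infty$-algebra} is a commutative $\BV_\infty$-algebra with a trace, in which $D_2$ satisfies the Getzler relation and every $D_l$ with $l\ge3$ is strongly compatible with the trace.
\end{definition}

The statement in \cite{DSV} uses the words ``strongly compatible with the trace'' for all $l$. We spell out the cases $l=1$ and $l=2$, as they are understood in the above definition and in the original proof.

\begin{theorem}[{\cite[Theorem~2]{DSV}}]\label{thm:g1}
A series $\mathbf{D}=\sum_{l\ge1}D_lz^{l-1}\in\End(V)[[z]]$ preserves a TFT in genera $0$ and $1$ on $V$ if and only if
\begin{itemize}
\item[$\diamond$] every $D_l$ is a differential operator of order at most $l$,
\item[$\diamond$] the operator $D_2$ satisfies the Getzler relation, and
\item[$\diamond$] every $D_l$ with $l\ge3$ is strongly compatible with the trace.
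\end{itemize}
\end{theorem}

\begin{corollary}
The series formed by the structure maps of a chain multicomplex $V$ preserves a TFT in genera $0$ and $1$ on $V$ if and only if these maps make $V$ a wheeled commutative $\BV_\infty$-algebra.
\end{corollary}

\begin{proof}
Again, only the theorem needs a proof. By Theorem~\ref{thm:g0}, we may assume that $D=D_l$ has order at most $l$, and we have to decide when all the classes $\beta'_S$ vanish. Lemma~\ref{lem:trace}(a) removes from \eqref{eq:closed1} the terms with $|K|\ge l$, so that only the non-empty subsets with $|K|=l-1$ remain.

\smallskip

For $l=1$, there are no such subsets, and $\varepsilon^S=0$. Thus $\beta'_S=0$, with no further condition.

\smallskip

For $l=2$, the remaining subsets are $K=\{m\}$. On $X^1_{\{m\}}=\Mbar_{1,1}$, we have $\delta_K^K=\psi_m$ and $\varepsilon^{\{m\}}=-\frac12\sigma_*1$. By \eqref{eq:integrals}, these top degree classes are non-zero and $\delta_K^K=-\frac1{12}\varepsilon^{\{m\}}$. Hence $\pi_K^*\delta_K^K=-\frac1{12}\varepsilon^S$ for every $m$. Formula \eqref{eq:inversion} and Lemma~\ref{lem:trace}(a) give $\sum_m t(D(f_m)f_{S\setminus\{m\}})=t(D(f_S))$, so
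\[
\beta'_S(f)=\varepsilon^S\Bigl(\tr(DL_{f_S})-\frac1{12}\,t(D(f_S))\Bigr).
\]
The Getzler relation makes all these classes vanish, and the case $|S|=1$ shows that it is necessary.

\smallskip

For $l\ge3$, we have $\varepsilon^S=0$, so
\[
\beta'_S(f)=\sum_{\substack{K\subset S\\ |K|=l-1}}\pi_K^*(\delta_K^K)\,t(B_Kf_{S\setminus K}).
\]
If $D$ is strongly compatible with the trace, every term is zero by Lemma~\ref{lem:trace}(b). Conversely, take $|S|=l-1$. The class $\delta_S^S$ is the push-forward of $P_{l-1}$ from $\Mbar_{0,l}\times\Mbar_{1,1}$, where only the monomial $(-1)^l\psi_a^{l-3}\psi_b$ of $P_{l-1}$ survives. By \eqref{eq:integrals},
\[
\int_{X^1_S}\beta'_S(f)=\frac{(-1)^l}{24}\,t(B_S),
\]
so $\beta'_S=0$ implies that $D$ is strongly compatible with the trace.
\end{proof}

\begin{remark}
All the identities above hold in Chow groups with rational coefficients, and the necessity of the conditions is detected by integrals. Both theorems therefore remain true if the Givental action is taken in Chow rings instead of cohomology.
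\end{remark}

\end{document}
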